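\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Failure of generic regularity]{Failure of generic regularity for a one-phase free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that singularities of the one-phase Bernoulli problem cannot always be perturbed away. In each dimension $n\ge 8$ we construct a H\"older continuous weight, arbitrarily close to a constant, and an open set of boundary data for which all minimizers are singular. In a class of Dini continuous weights, the singularities survive every small perturbation of the weight as well. For $C^{0,\beta}$ weights we prove that generic regularity does hold up to dimension $7$. In higher dimensions the generic singular set has dimension at most $n-7-\beta$, and for small $\beta$ this is optimal up to a constant factor in front of $\beta$.
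\end{abstract}
\maketitle

\section{Introduction}

Let $u\ge0$ be a solution, in the unit ball $B_1\subset\R^n$, of the free boundary problem
\be\label{fb}
\begin{cases}
\Delta u=f & \text{in } \Omega^+(u):=\{u>0\},\\
|\nabla u|=g & \text{on } F(u):=\p\Omega^+(u)\cap B_1,
\end{cases}
\ee
where $f$ is bounded and continuous, and the weight $g$ is continuous and positive. Such solutions are obtained by minimizing
\be\label{J}
J(u)=\int_{B_1}\big(|\nabla u|^2+2fu+g^2\chi_{\{u>0\}}\big)
\ee
among the functions $u\ge 0$ which agree on $\p B_1$ with a given $\varphi\in H^1(B_1)$, $\varphi\geq 0$. We call $(\varphi,f,g)$ the data, and we write $\Sing(u)$ for the set of points of $F(u)$ near which $F(u)$ is not a $C^1$ hypersurface. The subject of this paper is whether $\Sing(u)$ is empty for most data.

The natural setting for the regularity theory is $g\in C^{0,\beta}$. There, flat free boundaries are $C^{1,\alpha}$, by the work of Alt and Caffarelli \cite{AC} and Caffarelli \cite{C1,C2} when $f\equiv0$, and of De Silva \cite{D} for viscosity solutions with a right hand side. Together with the monotonicity formula of Weiss \cite{W}, this reduces the study of $\Sing(u)$ to that of homogeneous minimizers. These are flat for $n\le 4$ by \cite{CJK,JS}, and for $n\le 6$ by the recent preprint \cite{O}, while De Silva and Jerison \cite{DJ1} found a singular one in $\R^7$. As a result, $\Sing(u)$ has dimension at most $n-7$.

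Singular points are expected to be exceptional. For the obstacle problem this is a conjecture of Schaeffer \cite{Sc}, proved for $n\le4$ by Figalli, Ros-Oton and Serra \cite{FRS}. For area minimizing hypersurfaces, generic smoothness goes back to Hardt and Simon \cite{HS} in $\R^8$ and is known up to $\R^{11}$ \cite{CMSW}. For \eqref{fb} with $f\equiv0$ and $g\equiv1$, the question was studied by Fern\'andez-Real and Yu \cite{FY1,FY2}. In view of \cite{O}, their results say that for generic boundary data the free boundary is smooth if $n\le 8$, and that $\Sing(u)$ has dimension less than $n-8$ otherwise. To our knowledge, no singularity of a minimizer of \eqref{J} with $g>0$ was known to resist perturbation.

We prove that generic regularity is false for H\"older weights, and that it first fails in dimension $8$. In the statements below $U$ is the cone of \cite{DJ1}, extended to $\R^n$ as a function of the first seven variables. The constants $\beta_0>0$ and $N>1$ depend only on $n$ and satisfy $N\beta_0\le 1/8$. A function $\omega:[0,2]\to[0,1/4]$ is an \emph{admissible modulus} if it is continuous, increasing and concave, $\omega(0)=0$, and $\omega(s)\ge c\,s^{\beta_0}$ for some $c>0$.

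\begin{thm}[Singularities persist]\label{main}
Let $n\ge8$ and let $\omega$ be admissible. There exist $\eps>0$ and a weight $g_0$ with
$$|g_0-1|\le2\omega(1),\qquad |g_0(X)-g_0(X')|\le 3\omega(|X-X'|),$$
which have the following property. Assume that
\be\label{near}
\|\varphi-U\|_{H^1(B_1)}+\|f\|_{L^\infty(B_1)}+\|g-g_0\|_{L^\infty(B_1)}\le\eps
\ee
and
\be\label{modpert}
|(g-g_0)(X)-(g-g_0)(X')|\le\tfrac18\,\omega(|X-X'|^N)\quad\text{for } |X-X'|\le1.
\ee
Then every minimizer $u$ with data $(\varphi,f,g)$ is singular, and $\mathcal H^{n-8}(\Sing(u))>0$.
\end{thm}

Two choices of $\omega$ are of particular interest. The first is $\omega(s)=\delta s^\beta$. The second is $\omega(s)=\delta\,(\log (2e^{p+1}/s))^{-p}$ with $p>1$. It satisfies the Dini condition, and $\omega(s^N)\ge N^{-p}\omega(s)$ for $s\le1$, so that \eqref{modpert} holds whenever $g-g_0$ is small in $C^{0,\omega}$. Taking $\delta$ small we obtain the following.

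\begin{cor}\label{cor}
Let $n\geq 8$.
\begin{enumerate}
\item For $0<\beta\le\beta_0$ there are weights $g_0$, arbitrarily close to $1$ in $C^{0,\beta}$, for which all minimizers with $\varphi$ near $U$ in $H^1$ and $f$ near $0$ in $L^\infty$ are singular. The same is true after any small $C^{0,N\beta}$ perturbation of $g_0$.
\item For the Dini modulus above, there is a nonempty open set of data in $H^1\times L^\infty\times C^{0,\omega}$ for which all minimizers are singular.
\end{enumerate}
\end{cor}

The persistent singular set can in fact be almost as large as a singular set can ever be.

\begin{thm}[Large singular sets persist]\label{large}
Let $n\ge8$ and $0<\beta\le\beta_0$. There exist a weight $g_0$, arbitrarily close to $1$ in $C^{0,\beta}$, and $\eps>0$ such that, if \eqref{near} holds and $[g-g_0]_{C^{0,1}}\le\eps$, every minimizer satisfies
$$\dim_{\mathcal H}\Sing(u)\ge n-7-2N\beta .$$
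\end{thm}

Our last theorem shows that the restriction $n\ge8$ is necessary, and that the exponent in Theorem \ref{large} has the right order in $\beta$.

\begin{thm}[Generic bound]\label{upper}
Let $f\equiv0$, let $g\in C^{0,\beta}(\overline B_1)$ be positive, $0<\beta<1$, and let $\varphi\ge0$ be Lipschitz. For almost every $t\in(0,1)$ the minimizer $u_t$ with boundary value $\varphi+t$ is unique, and
$$\Sing(u_t)=\emptyset\quad\text{if } n\le7,\qquad \dim_{\mathcal H}\Sing(u_t)\le n-7-\beta\quad\text{if } n\ge8 .$$
\end{thm}

Only Theorem \ref{upper} uses \cite{O}. Without it, the same proof gives the statement with $7$ replaced by the first dimension in which a singular minimizing cone exists.

Let us point out what is not proved here. Our weights are not Lipschitz, and generic regularity for constant or smooth weights in high dimensions remains open. The exponent $\beta_0$ is small, and we have not determined its best value. In Corollary \ref{cor}(1) the weight may be perturbed in $C^{0,N\beta}$, but we make no claim about perturbations which are small only in $C^{0,\beta}$.

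The idea of the construction is the following. The positive results rest on the fact that the linearized problem at a singular cone, a Robin problem, has a positive solution which blows up at the vertex. We choose a weight that increases steeply when one crosses $F(U)$ towards the zero set. Such a weight holds the free boundary in place, and the linearized problem becomes a Dirichlet problem. Its solutions behave like multiples of $U$ near the singular axis of $U$. Hence only one condition must be met for the solution to stay close to the cone at all scales: the multiple must equal the value of $g$. When $n\ge8$ the axis contains a line, and along this line the condition is met by the intermediate value theorem.

The trapping of free boundaries by an inhomogeneous weight is familiar from homogenization, see \cite{CL}. Our barriers are made of leaves of the foliation constructed in \cite{DJS,ESV}, with a slowly varying parameter. We borrow this device from the work of Simon \cite{Si} and Sz\'ekelyhidi \cite{Sz} on minimal hypersurfaces. The iteration is modeled on the improvement of flatness in \cite{D}, and the proof of Theorem \ref{upper} follows the scheme of \cite{FRS,FY1}.

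Section 2 collects definitions and known facts. Section 3 contains the barrier argument. In Section 4 we iterate it and obtain a criterion for singular points, valid for all viscosity solutions. Theorems \ref{main} and \ref{large} are proved in Section 5, and Theorem \ref{upper} in Section 6. Some estimates for the foliation are derived in the Appendix.

\section{Preliminaries}

\noindent\textbf{Notation.} Except in Section 6, we assume $n\geq8$ and write $X=(x,y)\in\R^7\times\R^{n-7}$. The \emph{axis} is $\A=\{x=0\}$. Universal constants, denoted by $c,C,c_i,C_i$, depend only on $n$.

\smallskip

We use the notion of solution from \cite{D}.

\begin{defn}\label{visc}
A continuous function $u\ge0$ is a viscosity solution of \eqref{fb} if $\Delta u=f$ in $\Omega^+(u)$ in the viscosity sense, and the following holds. If $\phi\in C^2$, $Z\in F(u)$, $\phi(Z)=0$, $\nabla\phi(Z)\neq0$, and $\phi^+\le u$ (resp.\ $\phi^+\geq u$) near $Z$, then $|\nabla \phi(Z)|\le g(Z)$ (resp.\ $|\nabla \phi(Z)|\ge g(Z)$).
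\end{defn}

We recall some standard properties of minimizers of \eqref{J}, see \cite{AC,GS,V}. They are locally Lipschitz. They are non-degenerate: if $r$ is small and $u\le cr$ in $B_r(Z)$, then $u=0$ in $B_{r/2}(Z)$. The constants in these estimates are uniform when $\|u\|_{H^1}$, $f$, $g$ and $1/g$ are bounded. Blow-ups at $Z\in F(u)$ are global minimizers with $f\equiv0$ and the constant weight $g(Z)$, and consequently minimizers are viscosity solutions.

\begin{lem}\label{comp}
Let $u_1,u_2$ be minimizers in a bounded Lipschitz domain, with $f\equiv0$ and weights $g_1,g_2$. Assume that $u_1\le u_2$ on the boundary and that $g_1>g_2$ on $E=\{u_1>0\}\cap\{u_2=0\}$. Then $u_1\le u_2$.
\end{lem}

\begin{proof}
Compare $u_1$ with $\min(u_1,u_2)$ and $u_2$ with $\max(u_1,u_2)$, and add the two inequalities. The Dirichlet integrals cancel, and we get $\int_E(g_1^2-g_2^2)\le0$. So $|E|=0$. In a ball contained in $\{u_1>0\}$, harmonic replacement of $u_2$ therefore does not increase the volume term, and $u_2$ is harmonic in $\{u_1>0\}$. Thus $(u_1-u_2)^+$ is subharmonic. Since it has zero trace, it vanishes.
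\end{proof}

\noindent\textbf{The cone and its foliation.} Let $U_0$ be the one-homogeneous global minimizer in $\R^7$ of \cite{DJ1}, for $f\equiv 0$ and $g\equiv1$. Its positivity set is a connected cone of the form $\{|x_7|<c\,|(x_1,\dots,x_6)|\}$. By \cite[Theorem 1.1]{DJS} and \cite[Theorem 1.4]{ESV} there are global minimizers $\underline U\le U_0\le\overline U$ with analytic free boundaries such that:
\begin{itemize}
\item $\overline U-x\cdot\nabla\overline U>0$ in $\overline{\{\overline U>0\}}$, and $x\cdot\nabla \underline U-\underline U>0$ in $\overline{\{\underline U>0\}}$;
\item their blow-downs converge to $U_0$;
\item $\overline U-U_0$ and $\underline U-U_0$ tend to $0$ at infinity along the rays in $\{U_0>0\}$.
\end{itemize}
Set
$$U_t(x)=t\,\overline U(x/t)\quad\text{if } t>0,\qquad U_t(x)=|t|\,\underline U(x/|t|)\quad\text{if } t<0 .$$
We regard the $U_t$ as functions on $\R^n$ which do not depend on $y$. As such they are still global minimizers. We write
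$$U=U_0,\qquad D_t=\{U_t>0\},\qquad D=D_0,$$
and we let $d(X)$ be the signed distance to $\p D$, positive in $D$. Note that $rD_t=D_{rt}$ for $r>0$.

The function $P(x,t)=U_t(x)$ is continuous and nondecreasing in $t$. For $t\ne0$ it is smooth up to the boundary of $\{P>0\}$, where $|\nabla_xP|=1$. The next lemma is proved in the Appendix.

\begin{lem}\label{leaves}
Let $\rho=(|x|^2+t^2)^{1/2}$. There is a universal integer $m\ge1$ such that, in $\overline{\{P>0\}}\cap\{t\neq0\}$,
\be\label{Pbounds}
|\nabla_xP|+|P_t|+\rho\,|\nabla_xP_t|+|tP_{tt}|\le C,\qquad |\nabla_xP|+P/\rho\ge2c_0,
\ee
and $P_t>0$. Moreover $P_t\ge c|t|^m$ if $|x|\le2$ and $|t|\le1$.
\end{lem}

Integrating in $t$, we find
\be\label{order}
|U_t-U_s|\le C|t-s|,\qquad\text{and}\qquad U_t>U_s\ \text{ on }\overline{D_s}\ \text{ if } s<t.
\ee
Likewise, for $0<t\le1$ and $|x|\le2$,
\be\label{gap}
U_t\ge U_{t/2}+ct^{m+1}\ \text{ on }\overline{D_{t/2}},\qquad U\ge U_{-t}+ct^{m+1}\ \text{ on }\overline{D_{-t}} .
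\ee
Since the $U_t$ are uniformly Lipschitz, \eqref{gap} gives
\be\label{distance}
d\le-ct^{m+1}\ \text{ in } B_1\setminus D_t,\qquad d\ge ct^{m+1}\ \text{ in } B_1\cap\overline{D_{-t}} .
\ee

We also need an expansion for harmonic functions in $D$.

\begin{lem}\label{expansion}
There is a universal $\kappa\in(0,1/2]$ with the following property. Let $w$ be locally Lipschitz in $B_{1/2}$, harmonic in $D\cap B_{1/2}$, zero outside $D$, and let $|w|\le1$. Then there is $b\in\R$, $|b|\le C$, such that
$$|w-bU|\le C\lambda^{1+2\kappa}\quad\text{in } B_\lambda,\quad\text{for all }\lambda\le1/8 .$$
\end{lem}

\begin{proof}
The set $D\cap\p B_1$ is connected. Hence its first Dirichlet eigenvalue is simple, with eigenfunction $U$. Every other eigenfunction extends to a homogeneous harmonic function in $D$ of degree at least $1+2\kappa$, for some $\kappa\in(0,1/2]$. Expand $w$ in eigenfunctions and let $bU$ be the first term. For $s\le1/4$, the $L^2$ average of $w-bU$ on $\p B_s$ is at most $Cs^{1+2\kappa}$. The pointwise bound follows because $|w-bU|$ is subharmonic.
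\end{proof}

\noindent\textbf{The weight.} We now fix
$$N=2m+3,\qquad \beta_0=\frac{\kappa}{2N(m+1)} .$$
Given an admissible $\omega$, we define
$$g_\omega=1-\operatorname{sgn}(d)\,\omega(|d|),\qquad \theta(r)=\omega(r^N).$$
Then $g_\omega=1$ on $\A$, and $g_\omega$ has modulus of continuity $2\omega$. By the choice of $\beta_0$,
\be\label{theta}
r^{\kappa/(m+1)}=o(\theta(r))\quad\text{as } r\to0 .
\ee

\section{A pinning lemma}

Suppose that a solution lies between the leaves $U_{-T}$ and $U_T$. We show that it lies between the much closer leaves $U_{-\tau}$ and $U_\tau$, up to constant factors, as soon as $g$ pushes the free boundary towards $\p D$ with strength of order $T$. No lower bound on $\tau/T$ is required.

\begin{lem}[Pinning]\label{pin}
There are universal constants $T_0,C_0$ such that the following holds for $0<\tau\le T\le T_0$. Let $v\in C(\overline B_1)$ be a viscosity solution of \eqref{fb} with $|f|\le T$ and
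\be\label{trap}
U_{-T}\le v\le U_T\quad\text{in }\overline B_1 .
\ee
Assume that
\be\label{push}
g>1+C_0T\ \text{ in } B_1\setminus D_\tau,\qquad g<1-C_0T\ \text{ in } B_1\cap\overline{D_{-\tau}} .
\ee
Then
$$\tfrac12\,U_{-\tau}\le v\le2\,U_\tau\quad\text{in } B_{1/2}.$$
\end{lem}

\begin{proof}
\textbf{Step 1 -- Bending the leaves.} Fix a smooth radial function $0\le\chi\le1$, equal to $0$ in $B_{1/2}$ and to $1$ on $\p B_1$. For $\sigma\in[\tau,2T]$ and either choice of sign, set
$$t(X)=\pm(\sigma+T\chi^2(X)).$$
Then $0<|t|\le3T$ and
$$|\nabla t|+|\Delta t|\le CT,\qquad |\nabla t|^2\le CT|t|,\qquad|\nabla_xt|\le CT|x| .$$
Let
$$p(X)=P(x,t(X)),\qquad\rho(X)=(|x|^2+t(X)^2)^{1/2}.$$
All computations below take place in $\overline{\{p>0\}}\cap \overline B_1$. Since $\Delta_xP=0$,
$$\Delta p=2\nabla_xP_t\cdot\nabla_xt+P_{tt}|\nabla t|^2+P_t\Delta t .$$
So \eqref{Pbounds} gives, for $T_0$ small,
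\be\label{pest}
|\Delta p|\le CT,\qquad|\nabla p-\nabla_xP|\le CT,\qquad|\nabla p|+p/\rho\ge c_0 .
\ee
Also $|\nabla\rho|\le2$, and
$$\rho\,\Delta\rho=7+|\nabla t|^2+t\Delta t-|\nabla\rho|^2\ge2 .$$

\textbf{Step 2 -- The barriers.} Let $\eps_0=c_0/8$ and $W=p\,(p+\eps_0\rho)$. Then
\begin{align*}
\Delta W&\ge2|\nabla p|^2-4\eps_0|\nabla p|+2\eps_0\,p/\rho-CT\\
&\ge|\nabla p|^2+2\eps_0\,p/\rho-4\eps_0^2-CT .
\end{align*}
By \eqref{pest}, one of $|\nabla p|$ and $p/\rho$ is at least $c_0/2$. Hence
$$\Delta W\ge c_0^2/16-CT\ge c_1>0 .$$
Let $C_1$ be a universal upper bound for $p+\eps_0\rho$. With the same sign as in the definition of $t$, set
$$V^\pm_\sigma=p\pm MT(C_1p-W)=p\,\big(1\pm MT(C_1-p-\eps_0\rho)\big).$$
We choose $M$ large and universal, and then $T_0$ so small that $MT_0C_1\le1/2$. In $\{p>0\}$ we obtain
\be\label{Vint}
p\le V^+_\sigma\le2p,\quad\Delta V^+_\sigma<-T,\qquad\text{and}\qquad \tfrac12p\le V^-_\sigma\le p,\quad\Delta V^-_\sigma>T .
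\ee
On $\p\{p>0\}$, with $C_0$ universal,
\be\label{Vbd}
\big|\,|\nabla V^\pm_\sigma|-1\big|\le C_0T .
\ee
We may assume $C_0T_0<1$. Near each of its free boundary points, $V^\pm_\sigma$ is the positive part of a smooth function with nonzero gradient. It is therefore an admissible test function in Definition \ref{visc}.

\smallskip
\textbf{Step 3 -- Sliding.} Let $K=\overline{\{v>0\}}$. By \eqref{trap}, $K\subset\overline{D_T}$. We claim that
\be\label{claim}
v<V_\sigma^+\quad\text{on } K,\quad\text{for all }\sigma\in[\tau,2T].
\ee
By \eqref{order} and \eqref{trap}, the inequality holds at all points of $K$ where $t(X)>T$. Thus it holds on $K$ for $\sigma=2T$, and on $K\cap\p B_1$ for every $\sigma$.

If \eqref{claim} fails, let $\sigma$ be the largest value for which it does. Then $v\le V^+_\sigma$ in $\overline B_1$, with equality at some $Z\in K\cap B_1$. If $v(Z)>0$, we contradict $\Delta V^+_\sigma<-T\le f$. If $v(Z)=0$, then $Z\in F(v)\cap\p\{p>0\}$, and Definition \ref{visc} and \eqref{Vbd} give
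$$g(Z)\le|\nabla V^+_\sigma(Z)|\le1+C_0T .$$
But $p(Z)=0$ and $t(Z)\ge\tau$, so $Z\notin D_\tau$. This contradicts \eqref{push}, and \eqref{claim} is proved.

For the lower bound we claim that $V^-_\sigma<v$ on $\overline{\{V^-_\sigma>0\}}$ for all $\sigma\in[\tau,2T]$. As before, this is true at the points where $t(X)<-T$. At the largest $\sigma$ for which it fails, $V^-_\sigma\le v$, with equality at some $Z\in\overline{\{V^-_\sigma>0\}}\cap B_1$. The case $v(Z)>0$ is excluded by $\Delta V^-_\sigma>T$. Otherwise $Z\in F(v)$ and $g(Z)\ge1-C_0T$. Since $Z\in\overline{D_{-\tau}}$, this again contradicts \eqref{push}.

Finally take $\sigma=\tau$. In $B_{1/2}$ we have $t=\pm\tau$, and the lemma follows from \eqref{Vint}.
\end{proof}

\section{Improvement of closeness}

Throughout this section $\omega$ is admissible, $|f|\le1$, and
$$g=g_\omega+h .$$
In particular $g=1+h$ on $\A$. For $Y\in\A$, we say that $u$ is \emph{$\alpha$-close at $(Y,r)$} if
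\be\label{close}
|u-\alpha U|\le r^{1+\kappa}\ \text{ in }\overline B_r(Y),\qquad u=0\ \text{ in }\overline B_r(Y)\setminus D_{r^{1+\kappa}} .
\ee
This property passes to a smaller scale provided that $\alpha$ is near $g(Y)$.

\begin{lem}[Improvement of closeness]\label{improve}
There are universal constants $\lambda\in(0,1/8)$ and $C$, and a radius $\bar r>0$ depending on $\omega$, such that the following holds for $r\le\bar r$. Let $u$ be a viscosity solution of \eqref{fb} in a neighborhood of $\overline B_r(Y)$, which is $\alpha$-close at $(Y,r)$ with $1/2\le\alpha\le2$. Assume that
\be\label{match}
|\alpha-g(Y)|\le\tfrac14\theta(r),\qquad|h-h(Y)|\le\tfrac14\theta(r)\ \text{ in } B_r(Y).
\ee
Then $u$ is $\alpha'$-close at $(Y,\lambda r)$ for some $\alpha'$ with $|\alpha'-\alpha|\le Cr^\kappa$.
\end{lem}

\begin{proof}
The function $v(X)=u(Y+rX)/(\alpha r)$ solves \eqref{fb} in $B_1$, with a right hand side bounded by $2r$ and with weight $\tilde g(X)=g(Y+rX)/\alpha$. Moreover
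$$|v-U|\le2r^\kappa\ \text{ in }\overline B_1,\qquad v=0\ \text{ in }\overline B_1\setminus D_{r^\kappa}.$$

\textbf{Step 1 -- Locating the free boundary.} Let $T=C_2r^{\kappa/(m+1)}$, where $C_2\ge2$ is so large that $cT^{m+1}\ge2r^\kappa$, with $c$ as in \eqref{gap}. On $D_{T/2}\supset D_{r^\kappa}$ we have $v\le U_{T/2}+cT^{m+1}\le U_T$. On $D_{-T}$ we have $v\ge U-cT^{m+1}\ge U_{-T}$. Hence \eqref{trap} holds.

We check \eqref{push} with $\tau=r$. If $X\in B_1\setminus D_r$, then by \eqref{distance}
$$d(Y+rX)=r\,d(X)\le-cr^{m+2}\le-r^N .$$
So $g_\omega(Y+rX)\ge1+\theta(r)$, and by \eqref{match}
$$g(Y+rX)\ge g(Y)+\tfrac34\theta(r)\ge\alpha+\tfrac12\theta(r).$$
Thus $\tilde g\ge1+\theta(r)/4$ in $B_1\setminus D_r$. In the same way $\tilde g\le1-\theta(r)/4$ in $B_1\cap\overline{D_{-r}}$. By \eqref{theta}, $\theta(r)/4>C_0T$ if $\bar r$ is small. Lemma \ref{pin} now gives
\be\label{pinned}
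\tfrac12\,U_{-r}\le v\le2\,U_r\quad\text{in }\overline B_{1/2}.
\ee

\textbf{Step 2 -- Harmonic approximation.} Let $H$ be the harmonic function in $D\cap B_{1/2}$ with boundary values $\min(v,2U)$, extended by zero outside $D$. Then $0\le H\le2U$, so $H$ is locally Lipschitz in $B_{1/2}$. We claim that
\be\label{vH}
|v-H|\le Cr\quad\text{in } B_{1/2}.
\ee
By \eqref{order} and \eqref{pinned}, $v\le2U+Cr$, so the bound holds on $\p B_{1/2}$. Outside $D_{-r}$ we have $U\le U_r\le Cr$, so both $v$ and $H$ lie between $0$ and $Cr$. In $D_{-r}\cap B_{1/2}$ the function $v$ is positive, and therefore $|\Delta(v-H)|\le2r$. The maximum principle gives \eqref{vH}.

\smallskip
\textbf{Step 3 -- Conclusion.} For $r$ small, $|H-U|\le3r^\kappa$. By Lemma \ref{expansion} and \eqref{vH}, there is $b$ with $|b|\le Cr^\kappa$ and
$$|v-(1+b)U|\le C\lambda^{1+2\kappa}r^\kappa+Cr\quad\text{in }\overline B_\lambda .$$
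Set $\alpha'=(1+b)\alpha$. We choose first $\lambda$ and then $\bar r$ small, and obtain
$$|u-\alpha'U|\le2C\lambda^{1+2\kappa}r^{1+\kappa}+2Cr^2\le(\lambda r)^{1+\kappa}\quad\text{in }\overline B_{\lambda r}(Y).$$
By \eqref{pinned}, $u$ vanishes in $B_{r/2}(Y)\setminus D_{r^2}$. Since $r^2\le(\lambda r)^{1+\kappa}$ for $r$ small, the second condition in \eqref{close} holds too.
\end{proof}

We now iterate the lemma at every point of the axis. The outcome is a single scalar equation whose solutions are singular points.

\begin{prop}\label{criterion}
Let $r_0$ be small, depending on $\omega$. Let $u$ be a viscosity solution of \eqref{fb} in $B_1$ which is $1$-close at $(Y,r_0)$ for every $Y\in\A\cap B_{1/2}$. Assume that
\be\label{hmod}
|h(X)-h(X')|\le\tfrac14\theta(|X-X'|)\quad\text{for } |X-X'|\le r_0 .
\ee
Then there is a function $a$ on $\A\cap B_{1/2}$ with
\be\label{abounds}
|a-1|\le Cr_0^\kappa,\qquad[a]_{C^{0,\kappa}}\le C,
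\ee
such that every $Y\in\A\cap B_{1/2}$ with $a(Y)=g(Y)$ belongs to $\Sing(u)$.
\end{prop}

\begin{proof}
Let $r_j=\lambda^jr_0$ and $\alpha_0(Y)=1$. As long as
\be\label{continue}
|\alpha_j(Y)-g(Y)|\le\tfrac14\theta(r_j),
\ee
Lemma \ref{improve} provides $\alpha_{j+1}(Y)$ such that $u$ is $\alpha_{j+1}(Y)$-close at $(Y,r_{j+1})$. We have $|\alpha_{j+1}-\alpha_j|\le Cr_j^\kappa$, so all these numbers lie in $[1/2,2]$.

Let $j(Y)$ be the first index for which \eqref{continue} fails, and set $\hat\alpha(Y)=\alpha_{j(Y)}(Y)$, $\hat r(Y)=r_{j(Y)}$. If there is no such index, set $j(Y)=\infty$, $\hat\alpha(Y)=\lim_j\alpha_j(Y)$ and $\hat r(Y)=0$. In both cases
\be\label{tail}
|\alpha_i(Y)-\hat\alpha(Y)|\le Cr_i^\kappa\quad\text{for } i\le j(Y).
\ee

We claim that
\be\label{almostholder}
|\hat\alpha(Y)-\hat\alpha(Y')|\le C_3\big(|Y-Y'|^\kappa+\hat r(Y)^\kappa+\hat r(Y')^\kappa\big).
\ee
Assume $Y\neq Y'$ and let $\sigma=\max\{2|Y-Y'|,\hat r(Y),\hat r(Y')\}$. If $\sigma>r_0$, use \eqref{tail} with $i=0$. Otherwise let $i$ be the largest index with $r_i\ge\sigma$. Then $i\le j(Y)$, $i\le j(Y')$ and $r_i\le\sigma/\lambda$. The point $Z=Y+\frac12r_ie_1$, where $e_1$ is the direction of $x_1$, lies in $\overline B_{r_i}(Y)\cap\overline B_{r_i}(Y')$, and $U(Z)=cr_i$. Evaluating \eqref{close} at $Z$ for both centers, we get $|\alpha_i(Y)-\alpha_i(Y')|\le Cr_i^\kappa$. Together with \eqref{tail}, this proves \eqref{almostholder}.

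Define
$$a(Y)=\inf_{Y'\in\A\cap B_{1/2}}\big\{\hat\alpha(Y')+C_3\hat r(Y')^\kappa+C_3|Y-Y'|^\kappa\big\}.$$
Then $[a]_{C^{0,\kappa}}\le C_3$. Taking $Y'=Y$ in one direction and using \eqref{almostholder} in the other, we see that
$$|a(Y)-\hat\alpha(Y)|\le C_3\hat r(Y)^\kappa .$$
This gives \eqref{abounds}. Moreover, if $j(Y)<\infty$, then by \eqref{theta}
$$|a(Y)-g(Y)|\ge\tfrac14\theta(\hat r(Y))-C_3\hat r(Y)^\kappa>0 .$$

Suppose now that $a(Y)=g(Y)$. Then $j(Y)=\infty$, $\alpha_j(Y)\to g(Y)$, and \eqref{close} holds at all the scales $r_j$. Hence, as $r\to0$, the rescalings $u(Y+rX)/r$ converge locally uniformly to $g(Y)U$, and they eventually vanish on each compact subset of $\R^n\setminus\overline D$. It follows that $Y\in F(u)$ and that the rescaled free boundaries converge to $\p D$. Since $\p D$ is not a hyperplane, $Y\in\Sing(u)$.
\end{proof}

\section{The proofs of Theorem \ref{main} and Theorem \ref{large}}

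We first verify that minimizers satisfy the initial hypothesis of Proposition \ref{criterion}.

\begin{lem}\label{start}
Let $r_0$ be small, $\eta=\theta(r_0)/4$, and $g_0=g_\omega+w$, with $w$ continuous and $|w|\le\eta$. There is $\eps>0$ such that every minimizer whose data satisfy \eqref{near} is $1$-close at $(Y,r_0)$ for all $Y\in\A\cap B_{1/2}$.
\end{lem}

\begin{proof}
Let $\tau=r_0^2$. Consider first a minimizer $u$ with data $(U,0,g_0)$. Since $c\tau^{m+1}\ge r_0^N$, \eqref{distance} gives
$$g_0\ge1+3\eta\ \text{ in } B_1\setminus D_\tau,\qquad g_0\le1-3\eta\ \text{ in } B_1\cap D_{-\tau}.$$
The functions $(1\pm\eta)U_{\pm\tau}$ are minimizers for the constant weights $1\pm\eta$. By Lemma \ref{comp},
$$(1-\eta)U_{-\tau}\le u\le(1+\eta)U_\tau .$$
In particular $D_{-\tau}\cap B_1\subset\{u>0\}\subset D_\tau$. Therefore $(u-U_\tau)^+$ and $(U_{-\tau}-u)^+$ are subharmonic. They have zero trace, so
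\be\label{base}
U_{-\tau}\le u\le U_\tau\quad\text{in } B_1 .
\ee

Now let $u_i$ be minimizers, with energies $J_i$, whose data $(\varphi_i,f_i,g_i)$ converge to $(U,0,g_0)$ in the norm of \eqref{near}. Along a subsequence, $u_i\to u$ weakly in $H^1$ and locally uniformly. We check that $u$ is a minimizer for the limit data. Given a competitor $v$ and $\sigma>0$, the function
$$v_i=\big(v+\varphi_i-U-\sigma(1-|X|)\big)^+$$
is a competitor for $u_i$, and $|\{v_i>0\}\setminus\{v>0\}|\to0$. Hence
$$J(u)\le\liminf J_i(u_i)\le\limsup J_i(v_i)\le J(v)+C(v)\,\sigma,$$
and we let $\sigma\to0$.

So $u$ satisfies \eqref{base}. By \eqref{order} and non-degeneracy, for large $i$ we have $|u_i-U|\le C\tau$ in $B_{3/4}$ and $u_i=0$ in $B_{3/4}\setminus D_{2\tau}$. Since $\tau=r_0^2$ is much smaller than $r_0^{1+\kappa}$, the lemma follows by contradiction.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} Let $r_0$ be small, $\eta=\theta(r_0)/4$, and
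$$g_0=g_\omega+\eta\,y_1 .$$
Since $\eta\le\omega(1)/4$ and $\omega$ is concave, $g_0$ satisfies the stated bounds. Take $\eps\le\eta/16$ as in Lemma \ref{start}, and let $u$ be a minimizer whose data satisfy \eqref{near} and \eqref{modpert}.

By \eqref{theta}, $\eta r\le\theta(r)/8$ for $r\le r_0$. Together with \eqref{modpert}, this shows that $h=\eta y_1+(g-g_0)$ satisfies \eqref{hmod}. So Proposition \ref{criterion} applies, and by \eqref{theta} we may assume $|a-1|\le\eta/16$. On the axis,
$$g-a=\eta\,y_1+(g-g_0)+(1-a),\qquad |g-g_0|+|1-a|\le\eta/8 .$$
Write $y=(y_1,y')$. For each $y'\in\R^{n-8}$ with $|y'|<1/4$, the continuous function $g-a$ is negative at $y_1=-1/4$ and positive at $y_1=1/4$. It vanishes in between, at a point of $\Sing(u)$. Thus $\Sing(u)$ is nonempty and projects onto a set containing a ball of $\R^{n-8}$. \qed

\medskip

For Theorem \ref{large} we replace $\eta y_1$ by a Weierstrass function. Its graph meets the graph of every smoother function of small size in a large set.

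\begin{lem}\label{weier}
Let $0<\mu<\kappa$ with $\mu\le1/4$, let $q^\mu=1/(40\pi)$, and let $\delta',M>0$. For $r_0>0$ set $\rho_j=q^jr_0$ and
$$w(s)=\delta'\sum_{j\ge0}\rho_j^\mu\sin(s/\rho_j).$$
If $r_0$ is small, depending on $\mu,\kappa,\delta',M$, then
$$\dim_{\mathcal H}\{w=b\}\ge1-2\mu$$
for every function $b$ on $[-\frac14,\frac14]$ with $[b]_{C^{0,\kappa}}\le M$ and $|b(0)|\le\delta'r_0^\mu/4$.
\end{lem}

\begin{proof}
Let $w_j$ be the sum of the terms with index less than $j$, so that $w_0=0$. The Lipschitz constant of $w_{j+1}$ is at most $2\delta'\rho_j^{\mu-1}$. Call $I=[s_*-2\pi\rho_j,s_*+2\pi\rho_j]$ a \emph{good interval of generation $j$} if
$$|w_j-b|(s_*)\le\delta'\rho_j^\mu/4 .$$
The interval centered at $0$ is good of generation $0$.

Let $I$ be good of generation $j$. Since $\kappa>\mu$ and $r_0$ is small, the oscillation of $b$ on $I$ is at most $\delta'\rho_{j+1}^\mu/8$. Also, on $I$,
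$$|w_j-w_j(s_*)|\le4\pi\delta'q^{1-\mu}\rho_j^\mu\le\delta'\rho_j^\mu/4 .$$
Hence
\be\label{small}
|w_j-b|<\delta'\rho_j^\mu\quad\text{on } I .
\ee
Consequently $w_{j+1}-b=w_j-b+\delta'\rho_j^\mu\sin(s/\rho_j)$ has a zero $s_1$ with $|s_1-s_*|\le\pi\rho_j$. If $|s-s_1|\le q^\mu\rho_j/16$, then
$$|w_{j+1}-b|(s)\le\tfrac18\delta'q^\mu\rho_j^\mu+\tfrac18\delta'\rho_{j+1}^\mu=\tfrac14\delta'\rho_{j+1}^\mu .$$
So each such $s$ is the center of a good interval of generation $j+1$, and this interval is contained in $I$. Taking centers $5\pi\rho_{j+1}$ apart, we find at least $q^{\mu-1}/(40\pi)=q^{2\mu-1}$ of these intervals, at mutual distance at least $\pi\rho_{j+1}$.

By the mass distribution principle, the resulting Cantor set has dimension at least $1-2\mu$. By \eqref{small}, $w=b$ on it.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{large}.} Let $\omega(s)=\delta s^\beta$ with $\delta$ small, and $\mu=N\beta$. Then $\mu\le\kappa/4$ and $\theta(r)=\delta r^\mu$. The function $w$ of Lemma \ref{weier} satisfies
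$$[w]_{C^{0,\mu}}\le C(\mu)\,\delta',\qquad|w|\le C(\mu)\,\delta'r_0^\mu,$$
with $C(\mu)$ independent of $r_0$. Take $\delta'=\delta/(8C(\mu))$, then $r_0$ small, and set
$$g_0=g_\omega+w(y_1).$$
We have $\|g_0-1\|_{C^{0,\beta}}\le C\delta$ and $|w|\le\theta(r_0)/4$. For $\eps$ small, Lemma \ref{start} applies and $h=w+(g-g_0)$ satisfies \eqref{hmod}.

Let $u$ be a minimizer, and let $a$ be given by Proposition \ref{criterion}. On the axis, the equation $g=a$ reads
$$w(y_1)=b(y),\qquad b:=a-1-(g-g_0).$$
By \eqref{abounds}, $[b]_{C^{0,\kappa}}$ is bounded by a universal constant. Also $|b|\le Cr_0^\kappa+\eps\le\delta'r_0^\mu/4$, if first $r_0$ and then $\eps$ are small. By Lemma \ref{weier}, for each $y'\in\R^{n-8}$ with $|y'|<1/4$, the set $\Sing(u)$ meets the line $\{x=0\}\times\R\times\{y'\}$ in a set of dimension at least $1-2\mu$. The slicing inequality \cite[2.10.25]{F} gives
$$\dim_{\mathcal H}\Sing(u)\ge n-8+1-2\mu=n-7-2N\beta. \qquad\qed$$

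\section{The proof of Theorem \ref{upper}}

In this section constants may depend on $n$, $\beta$, $g$ and $\varphi$. For $n\le6$ every blow-up is a half-plane solution by \cite{O}, and there are no singular points by \cite{D}. Choose a minimizer $u_t$ for each $t\in(0,1)$. Since the boundary data are Lipschitz and $g$ is bounded, the $u_t$ are uniformly bounded in $C^{0,\beta}(\overline B_1)$, by the usual comparison with harmonic replacements (see \cite[Section 2]{FY1}).

\smallskip
\textbf{Step 1 -- Separation.} Let $s<t$ and $\tau=t-s$. We claim that, for suitable $c_1,c_2>0$,
\be\label{sep}
(1+c_1\tau)\,u_s(\cdot+z)\le u_t\quad\text{in } B_1\cap(B_1-z),\qquad\text{if } |z|^\beta\le c_2\tau .
\ee
On the boundary of this set, $u_t-u_s(\cdot+z)\ge\tau-C|z|^\beta$. So \eqref{sep} holds there if $c_1$ and $c_2$ are small. The left hand side of \eqref{sep} is a minimizer for the weight $(1+c_1\tau)g(\cdot+z)$. This weight is strictly larger than $g$ if $c_2$ is small compared with $c_1$. Now \eqref{sep} follows from Lemma \ref{comp}.

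In particular $u_s\le u_t$, whichever minimizers were chosen. Discard the countably many $t$ at which $t\mapsto\int u_t$ is discontinuous. For the remaining $t$ the minimizer is unique, and $u_s\to u_t$ uniformly as $s\to t$. Let $S$ be the union of the sets $\Sing(u_t)$ over these $t$.

By \eqref{sep}, $u_t$ is positive at all points of $B_1$ whose distance from $F(u_s)$ is less than $(c_2\tau)^{1/\beta}$. Hence each $X\in S$ belongs to $\Sing(u_t)$ for exactly one $t=t(X)$, and
\be\label{holdert}
|t(X)-t(X')|\le C|X-X'|^\beta\quad\text{on } S .
\ee

\textbf{Step 2 -- The dimension of $S$.} We show that $\dim_{\mathcal H}S\le n-7$ for $n\geq7$. For $X\in F(u)$ let
$$W(u,X,r)=r^{-n}\int_{B_r(X)}\big(|\nabla u|^2+g(X)^2\chi_{\{u>0\}}\big)-r^{-n-1}\int_{\p B_r(X)}u^2 .$$
For a minimizer, $W(u,X,r)+Cr^\beta$ is nondecreasing in $r$, locally uniformly in $X$. If the weight is constant and $W$ does not depend on $r$, then $u$ is homogeneous \cite{W,DET}. Put $\Theta(X)=W(u_{t(X)},X,0^+)$ for $X\in S$.

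By \cite[Proposition 7.3]{FRS}, it suffices to prove the following. For each $X\in S$ and $\eps>0$ there is $\varrho>0$ such that, for all $r<\varrho$, the set
$$S\cap\overline B_r(X)\cap\{|\Theta-\Theta(X)|\le\varrho\}$$
lies within distance $\eps r$ of an $(n-7)$-plane through $X$.

Suppose that this fails at $X$, for $\varrho=1/i$ and radii $r_i\to0$. Normalize $g(X)=1$ and write $t=t(X)$. Along a subsequence, $u_t(X+r_i\,\cdot)/r_i$ converges to a homogeneous minimizer $V$. By \cite{D}, $V$ is not a half-plane solution. By \cite{O}, the subspace $\Pi$ of directions along which $V$ is invariant has dimension at most $n-7$. So we can find $X_i\in S$ with
$$\Theta(X_i)\to\Theta(X),\qquad (X_i-X)/r_i\to\xi\notin\Pi .$$
By \eqref{holdert}, $t_i=t(X_i)\to t$. We may assume that $u_{t_i}(X_i+r_i\,\cdot)/r_i$ converges to a global minimizer $V'$ with $0\in F(V')$. For all $R>0$ and all small $\sigma>0$, almost monotonicity gives, for large $i$,
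$$\Theta(X_i)-o(1)\le W(u_{t_i},X_i,Rr_i)\le W(u_{t_i},X_i,\sigma)+C\sigma^\beta .$$
Let $i\to\infty$ and then $\sigma\to0$. We find $W(V',0,R)=\Theta(X)$ for all $R$, so $V'$ is homogeneous.

Assume that $t_i\ge t$ for all $i$; the other case is symmetric. Then $V'\ge V(\cdot+\xi)$, and by homogeneity $V'\ge V$. By the strong maximum principle of \cite{ESV}, two ordered global minimizers either coincide or have disjoint free boundaries. Since $0\in F(V)\cap F(V')$, we get $V'=V$. Thus $V\ge V(\cdot+\xi)$ and, by homogeneity, $V$ is nondecreasing in the direction $-\xi$.

As $\xi\notin\Pi$, the functions $V$ and $V(\cdot+\xi)$ are different, so their free boundaries are disjoint. Hence $\pm\xi\notin F(V)$. By monotonicity, $V$ is positive near $-\xi$ and vanishes near $\xi$. We now use the theorem of De Silva and Jerison \cite{DJ2}: a minimizer which is monotone along the axis of a cylinder, and whose free boundary stays away from the top and the bottom, has a smooth free boundary in the interior. So $F(V)$ is smooth at $0$, and $V$ is a half-plane solution. This is a contradiction.

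\smallskip
\textbf{Step 3 -- Slicing.} If $n=7$, then $S$ has dimension zero. By \eqref{holdert} so does $t(S)$, and $\Sing(u_t)$ is empty for almost every $t$.

If $n\ge8$, let $s>n-7-\beta$. Cover $S$ by sets $E_i\subset S$ for which $\sum(\operatorname{diam}E_i)^{s+\beta}$ is arbitrarily small. By \eqref{holdert}, $t(E_i)$ lies in an interval $I_i$ of length $C(\operatorname{diam}E_i)^\beta$, and
$$\int_0^1\sum_i(\operatorname{diam}E_i)^s\chi_{I_i}(t)\,dt\le C\sum_i(\operatorname{diam}E_i)^{s+\beta}.$$
By Fatou's lemma, $\mathcal H^s(\Sing(u_t))=0$ for almost every $t$. We conclude by letting $s\downarrow n-7-\beta$ along a sequence. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{leaves}]
We treat $t>0$. The case $t<0$ differs only in signs. Let
$$\zeta(z)=\overline U(z)-z\cdot\nabla\overline U(z)>0,\qquad z\in\overline{\{\overline U>0\}}\subset\R^7 .$$
With $z=x/t$ we have
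\be\label{derivs}
P_t=\zeta(z),\qquad\nabla_xP_t=t^{-1}\nabla\zeta(z),\qquad P_{tt}=-t^{-1}z\cdot\nabla\zeta(z).
\ee
Since $\zeta$ is the derivative of a family of classical solutions, it is harmonic and satisfies the linearized condition $\zeta_\nu=\overline U_{\nu\nu}\,\zeta$ on $F(\overline U)$, where $\nu=\nabla\overline U$.

The cone $U_0$ is smooth away from the origin. By the flatness theorem and higher regularity \cite{D,KN}, the functions $\overline U(R\,\cdot)/R$ and their free boundaries converge smoothly to those of $U_0$ on compact annuli, as $R\to\infty$. Hence $\nabla\overline U$ is bounded. Moreover $|\nabla\overline U|+\overline U/(1+|z|^2)^{1/2}$ is bounded below on $\overline{\{\overline U>0\}}$, because it is continuous and positive there and $|\nabla U_0|+U_0/|z|$ is bounded below in $\{U_0>0\}$. This gives the bounds in \eqref{Pbounds} which involve only $P$ and $\nabla_xP$.

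The link of $\{U_0>0\}$ is connected. So the Harnack inequality and the gradient estimate for the Robin problem hold uniformly on the annuli $A_R=\{R\le|z|\le2R\}\cap\overline{\{\overline U>0\}}$. For $R$ large,
\be\label{harnack}
\sup_{A_R}\big(\zeta+R|\nabla\zeta|\big)\le C\inf_{A_R}\zeta .
\ee
Iterating \eqref{harnack} we get $\zeta\ge c(1+|z|)^{-m}$ for some integer $m\ge1$. This is the lower bound for $P_t$.

It remains to bound $\zeta$ from above. Fix a unit vector $e\in\{U_0>0\}$. Then
$$\frac{d}{ds}\,\frac{(\overline U-U_0)(se)}{s}=-\frac{\zeta(se)}{s^2}.$$
Since $\overline U-U_0$ is bounded along this ray,
$$\int_R^\infty\frac{\zeta(se)}{s^2}\,ds=\frac{(\overline U-U_0)(Re)}{R}\le\frac CR .$$
Therefore $\inf_{A_R}\zeta\le C$, and \eqref{harnack} yields $\zeta+(1+|z|)|\nabla\zeta|\le C$. In view of \eqref{derivs}, the proof is complete.
\end{proof}

\end{document}
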